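# Bäcklund Transformations and Reducibility to the Canonical Forms for Higher-Dimensional KdV and Modified KdV Equations with Variable Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Toda obtained a family of variable-coefficient Calogero–Bogoyavlenskii–Schiff (CBS) equations from the Painlevé test. They reduced one special case, and its modified version, to canonical form. We solve the reducibility problem for the whole family and its modified counterpart, allowing nonlocal transformations of any order and arbitrary changes of the independent variables. Two equations are linked if and only if two associated second-order ordinary differential equations are equivalent. Every link between equations of KdV type is a point transformation composed with finitely many Darboux transformations. Two explicit conditions on the coefficients decide reducibility to the canonical forms.

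*2020 Mathematics Subject Classification:* 37K35; 37K10; 35Q53

## 1 Introduction

Integrable nonlinear equations occur in the theory of water waves, in plasma physics and in optics, and much of what is known about them rests on transformations. The Miura map [1] joins the Korteweg–de Vries (KdV) equation to its modified form, and Bäcklund transformations [2] generate its solitons. In an inhomogeneous medium the coefficients vary. The first question about an integrable model is then whether it is a known equation written in other variables.

In $(1+1)$ dimensions the answer is often positive: the Painlevé test [3] selects variable-coefficient KdV equations that can be transformed into the standard one [4]. Point and contact transformations of such classes have been studied systematically [5, 6]. Less is known in higher dimensions.

Kobayashi and Toda [7] applied the Painlevé test to variable-coefficient versions of the Calogero–Bogoyavlenskii–Schiff (CBS) equation [8, 9] and found two families. The first is contained in the second, which after a time-dependent scaling of $u$ reads

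$$
u_t+cu_z+(Ax+B)u_x+2Au+d\Big(uu_z+\tfrac12u_x\partial_x^{-1}u_z+\tfrac14u_{xxz}\Big)+g=0. \tag{1}
$$

Here $A,B,c,d,g$ are arbitrary functions of $z,t$, with $d\neq0$. We also consider the modified family

$$
v_t+cv_z+(Ax+B)v_x+Av+d\Big(\tfrac14v_{xxz}-\tfrac14v^2v_z-\tfrac18v_x\partial_x^{-1}(v^2)_z\Big)=0. \tag{2}
$$

The canonical CBS and modified CBS equations have $d=1$ and all other coefficients zero. The reductions found in [7] concern the case

$$
A=-\frac{G'(t)}{2G(t)},\qquad d=1,\qquad B=c=g=0. \tag{3}
$$

Non-isospectral Lax pairs for equations of this kind appear in [10, 11]. Later work includes CBS equations with time-dependent coefficients [12], and Singh's reduction of three extended constant-coefficient models by point transformations [13]. Point transformations alone cannot show that an equation is new, since different three-dimensional equations may be joined by Bäcklund transformations [14]. We know of no earlier classification of Bäcklund transformations for (1) or (2), even with constant coefficients.

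The purpose of this paper is to give that classification. Consider the system

$$
\dot z=c+d\lambda,\qquad \dot\lambda=-2A\lambda-g, \tag{4}
$$

with $g=0$ in the case of (2). Eliminating $\lambda$ gives a second-order equation for $z(t)$, which we call the *spectral equation*. Two spectral equations are *equivalent* if an invertible change $\bar t=T(t)$, $\bar z=Z(z,t)$ maps one to the other. We prove that generic solutions of two equations of the forms (1), (2) can be differentially related if and only if the spectral equations are equivalent.

The proof recovers the Lax operator from the linearized equation, in a way that every such relation must respect. For dispersionless equations, a connection between Lax pairs and characteristics was established by Calderbank and Kruglikov [15]. Second-order equations like (4) also arise in null reductions of self-duality [16].

Section 2 treats the Lax pair and the linearization of (1). Sections 3 and 4 solve the reducibility problem for (1) and (2), respectively, and Section 5 contains conclusions. All functions are complex analytic and all statements are local.

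## 2 Lax pair and linearization of equation (1)

We regard (1) as a scalar equation for a potential $U$, with $u=U_x$ and $\partial_x^{-1}u_z=U_z$. Likewise, (2) is a scalar equation for $W$, with $v^2=W_x\ne0$ and $\partial_x^{-1}(v^2)_z=W_z$. Bars refer to a second equation.

### 2.1 The Lax pair and two kinds of transformations

The constructions in this subsection are of a known type [2, 9–11]. Put

$$
V=\partial_t+(c+d\lambda)\partial_z-(2A\lambda+g)\partial_\lambda,\qquad
\mathcal L=\partial_x^3+4(u-\lambda)\partial_x+2u_x,
$$

and $a=\frac d2U_z+Ax+B$. Equation (1) becomes the identity in $\lambda$

$$
V(u-\lambda)+\tfrac12\mathcal La=0. \tag{5}
$$

Its coefficient of $\lambda$ is the relation $a_x=\frac d2u_z+A$, and its constant term is (1). A solution $(u,a)$ determines $U$ up to a function of $t$.

Introduce the matrices

$$
P=\begin{pmatrix}0&1\\ \lambda-u&0\end{pmatrix},\qquad
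Q(b)=\begin{pmatrix}b_x/2&-b\\ b_{xx}/2+(u-\lambda)b&-b_x/2\end{pmatrix},\qquad
e=\begin{pmatrix}0&0\\1&0\end{pmatrix},
$$

and let $\nabla F=F_x-[P,F]$ for traceless $F$. Direct multiplication shows that the first row of $\nabla F$ vanishes exactly when $F=Q(b)$ for some $b$, and that

$$
\nabla Q(b)=\tfrac12(\mathcal Lb)\,e,\qquad \nabla^3e+4(u-\lambda)\nabla e+2u_xe=0. \tag{6}
$$

The matrices $e,\nabla e,\nabla^2e$ are independent, so $(\mathfrak{sl}_2,\nabla)$ is the differential module defined by $\mathcal L$. With $Q=Q(a)$, the Lax representation is

$$
[\partial_x-P,\,V-Q]=-\big(V(u-\lambda)+\tfrac12\mathcal La\big)e. \tag{7}
$$

**Point transformations.** Suppose that the invertible change

$$
\bar t=T(t),\quad \bar z=Z(z,t),\quad \bar x=\kappa(t)x+\kappa_0(t),\quad \bar\lambda=\kappa^{-2}\lambda+\beta(z,t) \tag{8}
$$

satisfies

$$
V\bar z=T'(\bar c+\bar d\bar\lambda),\qquad V\bar\lambda=-T'(2\bar A\bar\lambda+\bar g). \tag{9}
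$$

These conditions say that $V=T'\bar V+\bar x_t\partial_{\bar x}$. Set

$$
\bar u=\kappa^{-2}u+\beta,\qquad \bar a=(\kappa a+\bar x_t)/T'. \tag{10}
$$

Then $u-\lambda=\kappa^2(\bar u-\bar\lambda)$ and $\mathcal L=\kappa^3\bar{\mathcal L}$, and the chain rule gives

$$
V(u-\lambda)+\tfrac12\mathcal La=\kappa^2T'\big(\bar V(\bar u-\bar\lambda)+\tfrac12\bar{\mathcal L}\bar a\big). \tag{11}
$$

Thus solutions go to solutions. The potential transforms as $\bar U=U/\kappa+\kappa\beta x+\gamma(z,t)$, where (10) determines $\gamma_z$.

Every equivalence of spectral equations gives such a transformation. Indeed, the first equation of (9) defines its prolongation $\bar\lambda=\alpha\lambda+\beta$, and the second expresses the equivalence. The coefficient of $\lambda^2$ in the second gives $\alpha_z=0$, so $\alpha=\kappa(t)^{-2}$.

**Darboux transformations.** For a function $\mu(z,t)$, write $V_\mu=\partial_t+(c+d\mu)\partial_z$ and consider

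$$
V_\mu\mu=-2A\mu-g,\qquad y_x+y^2=\mu-u,\qquad V_\mu y=\big(\tfrac12a_x-ay\big)_x. \tag{12}
$$

The first two equations imply

$$
\big(V(u-\lambda)+\tfrac12\mathcal La\big)\big|_{\lambda=\mu}
=-(\partial_x+2y)\Big(V_\mu y-\big(\tfrac12a_x-ay\big)_x\Big). \tag{13}
$$

Hence the equations for $y$ are compatible for every solution of (5). A new solution is

$$
\tilde u=u+2y_x,\qquad \tilde a=a+d\,y_z. \tag{14}
$$

To see this, note that $\tilde a_x=\frac d2\tilde u_z+A$, and that

$$
\big(\tfrac12a_x-ay\big)+\big(\tfrac12\tilde a_x+\tilde ay\big)=A+\tfrac d2\mu_z
$$

is independent of $x$. So $-y$ satisfies (12) for $(\tilde u,\tilde a)$, and (13) applies.

### 2.2 Links between equations

We use the language of coverings [17]. A *differential system* has at most countably many coordinates, including $x,z,t$, and a base point. Let $\mathcal O$ be the ring of germs of analytic functions of finitely many coordinates. The system carries commuting total derivatives $D_x,D_z,D_t$. These are vector fields with coefficients in $\mathcal O$ that act on $x,z,t$ in the usual way. Subscripts now denote total derivatives.

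Let $K$ be the algebraic closure of the quotient field of $\mathcal O$, and let $\mathcal D=K[D_x,D_z,D_t]$. The variations

$$
\delta f=\mathrm df-f_x\,\mathrm dx-f_z\,\mathrm dz-f_t\,\mathrm dt,\qquad f\in K,
$$

span the $K$-space $\Omega$ of one-forms annihilating the total derivatives. Lie differentiation makes $\Omega$ a $\mathcal D$-module, and $\delta$ commutes with $D_x,D_z,D_t$.

Any $\bar x,\bar z,\bar t\in\mathcal O$ whose total Jacobian is nonzero at the base point can serve as independent variables. They define $\bar D_x,\bar D_z,\bar D_t$ and $\bar\delta$, with the same $\mathcal D$ and $\Omega$.

Let $U\in\mathcal O$ solve a scalar equation with linearization $\ell\in\mathcal D$. We call $U$ *generic* if the annihilator of $\delta U$ is $\mathcal D\ell$, so that

$$
M:=\mathcal D\,\delta U\cong\mathcal D/\mathcal D\ell .
$$

This means that $x,z,t$ and the parametric derivatives of $U$ are functionally independent.

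**Definition.** A *link* between two scalar equations is a differential system containing a generic solution $U$ of the first, and a generic solution $\bar U$ of the second in some variables $\bar x,\bar z,\bar t$, such that $M\cap\bar M\neq0$. Here $\bar M=\mathcal D\,\bar\delta\bar U$.

Thus we ask only for one nontrivial differential relation between the variations of the two solutions. This is an analytic analogue of non-orthogonality in differential algebra.

Call a finitely generated $\mathcal D$-module *small* if the derivatives of order at most $n$ of its generators span a space of dimension $O(n)$. Suppose that $\bar x,\bar z,\bar t,\bar U$ are determined by $U$ up to constants and functions of one variable, in the sense that $(M+\bar M)/M$ is small. Since $\bar M$ has quadratic growth, $M\cap\bar M\ne0$. Therefore point, contact, Miura, reciprocal and Bäcklund transformations between generic solutions are all links.

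### 2.3 The linearized equation

In this subsection $U$ is a generic solution of (1). Write $X=D_x$, and let $C$ be the kernel of $X$ in $K$, which is an algebraically closed field. We put $X\lambda=0$ and $\mathcal L_0=\mathcal L|_{\lambda=0}$. The linearization of (1) is

$$
\ell=XD_t+\big(cX+\tfrac d4\mathcal L_0\big)D_z+aX^2+2a_xX. \tag{15}
$$

**Lemma 1.** *If $b\in K(\lambda)$ and $\mathcal Lb\in C(\lambda)$, then $b=0$.*

*Proof.* A pole of $b$ of order $k$ at $\lambda=\mu\notin C$ would give a pole of $\mathcal Lb$ of order $k+3$, which is impossible. Suppose $b\ne0$. After multiplying by an element of $C[\lambda]$, we have $b=\sum_{j=0}^nb_j\lambda^{n-j}$ with $b_0\neq0$. With $b_{-1}=b_{n+1}=0$, the hypothesis is

$$
4Xb_{j+1}-\mathcal L_0b_j\in C,\qquad -1\le j\le n.
$$

Apply $\delta$ and pass to $K((X^{-1}))\otimes_{K[X]}\Omega$, where $K((X^{-1}))$ is the skew field of pseudodifferential operators. Variations of elements of $C$ vanish there, since $X$ annihilates them. On the other hand $\delta u\ne0$ there, because $K[X]\delta u$ is free by genericity and the skew field is flat over $K[X]$. We obtain

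$$
4X\,\delta b_{j+1}=\mathcal L_0\,\delta b_j+(2b_jX+4b_{j,x})\,\delta u.
$$

Hence $\delta b_0=0$, and by induction

$$
\delta b_j=\big(2\cdot4^{-j}b_0X^{2j-2}+\text{lower order}\big)\delta u,\qquad 1\le j\le n+1.
$$

This contradicts $b_{n+1}=0$. ∎

**Lemma 2.** *The operator $\mathcal L$ is irreducible over $K(\lambda)$. It stays irreducible after adjoining an indeterminate $\zeta$ with $X\zeta=0$.*

*Proof.* We use a local analysis of the kind in [18]. Since $\mathcal L$ is skew-adjoint and of order three, reducibility would give a right factor $X-h$. Then

$$
h_{xx}+3hh_x+h^3+4(u-\lambda)h+2u_x=0. \tag{16}
$$

Equivalently, $f_x+2hf=0$ for $f=2h_x+h^2+4(u-\lambda)$. Here $f\ne0$, since at $\lambda=\infty$ the term $h^2$ dominates if $\deg h\geq1$, and $-4\lambda$ dominates otherwise.

Write $f=f_0\prod(\lambda-\mu_i)^{-2s_i}$, with $2s_i\in\mathbb Z$. If $\mu_i\notin C$, the third-order pole of (16) at $\mu_i$ gives $s_i(s_i-1)(s_i-2)=0$. Therefore

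$$
b=f_0^{-1/2}\prod_{\mu_i\notin C}(\lambda-\mu_i)^{s_i}
$$

belongs to $K(\lambda)$ and satisfies $b_x=hb$. Thus $\mathcal Lb=0$, contrary to Lemma 1. A factorization involving $\zeta$ would specialize to one over $K(\lambda)$ at a general complex value of $\zeta$. ∎

We next attach an ordinary differential module to a direction, using a filtration of the kind found in second microlocalization [19]. Let $Y,Y_1,Y_2$ be the total derivatives, in any order, for some choice of independent variables. Filter $\mathcal D$ by giving $K$ and $Y$ weight zero and $Y_1,Y_2$ weight one. This filtration depends only on the line $KY$. Its graded ring is the Noetherian domain $K[\eta_1,\eta_2][Y]$, where the symbols $\eta_i$ of $Y_i$ are central.

For a subquotient $N$ of $M$, choose a good filtration, that is, one obtained by assigning weights to finitely many generators. Put

$$
N_Y=K(\eta_1,\eta_2)\otimes_{K[\eta_1,\eta_2]}\operatorname{gr}N,\qquad r_Y(N)=\dim_{K(\eta_1,\eta_2)} N_Y .
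$$

The composition factors of the differential module $N_Y$ do not depend on the filtration, and they are additive in short exact sequences. We recall the standard argument (cf. [20]). If $F_n\subset F'_n\subset F_{n+1}$, both graded modules are extensions built from $\bigoplus F'_n/F_n$ and $\bigoplus F_{n+1}/F'_n$. Any two good filtrations are joined, up to a shift, by finitely many such steps through the filtrations $F_n+F'_{n+k}$. Additivity follows by using the induced filtrations on a submodule and its quotient, since localization is exact.

With the filtration generated by $\delta U$, the module $M_Y$ is defined by the symbol of $\ell$. Denote the symbols of $D_x,D_z,D_t$ by $\xi,\zeta,\tau$. For $Y=X$, (15) has the symbol

$$
\tau X+\zeta\big(cX+\tfrac d4\mathcal L_0\big)=\tfrac d4\,\zeta\,\mathcal L,
\qquad\text{where}\quad \tau+(c+d\lambda)\zeta=0. \tag{17}
$$

So $M_X$ is $(\mathfrak{sl}_2(K(\lambda,\zeta)),\nabla)$, which is simple by Lemma 2. For $Y=D_z$ the symbol is $\frac d4\xi^3D_z$. For any other direction it is $\frac d4\xi^3\zeta\ne0$. Hence

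$$
r_Y(M)=\begin{cases}3,&KY=KD_x,\\ 1,&KY=KD_z,\\ 0,&\text{otherwise}.\end{cases} \tag{18}
$$

The next lemma shows that every nonzero submodule retains this information. Its first assertion corresponds to almost simplicity in the sense of Cassidy and Singer [21].

**Lemma 3.** *If $N\subset M$ is a nonzero submodule, then $M/N$ is small. For every $Y$, the modules $N_Y$ and $M_Y$ have the same composition factors.*

*Proof.* Put $\theta=\delta U$, $\mathcal S=K[D_z,D_t]$ and $M_j=\sum_{i\le j}\mathcal SX^i\theta$. By (15), $D_zX^j\theta\in M_{j-1}$ for $j\ge3$. Thus $M_j/M_{j-1}$ is spanned over $K$ by elements killed by $D_z$, and each of its elements is killed by a nonzero operator in $K[D_z]$. It follows that every $\omega\in M$ satisfies $R\omega\in M_2$ for some nonzero $R\in K[D_z]$. In particular, $M$ has rank at most three over the Ore domain $\mathcal S$.

If $\omega\neq0$, then $R\omega\ne0$. To see this, give $D_x,D_z,D_t$ the weights $1,1,3$. The graded module of $M$ is then

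$$
K[\xi,\zeta,\tau]\big/\big(\xi(\tau+\tfrac d4\xi^2\zeta)\big), \tag{19}
$$

and multiplication by $\zeta$ is injective on it.

Thus $N\cap M_2\neq0$. In the filtration attached to $X$, a nonzero element of $M_2$ has a symbol of order at most two in $X$, which is nonzero in $M_X$. Since $M_X$ is simple, the induced filtration gives $N_X=M_X$. So $N$ contains three elements with independent symbols, and these elements are independent over $\mathcal S$. By the rank bound, $R'\theta\in N$ for some nonzero $R'\in\mathcal S$.

For the weights $1,1,3$, the symbol of $R'$ lies in $K[\zeta,\tau]$. It is therefore coprime to the polynomial in (19). The graded module of $M/N$ has dimension at most one, so $M/N$ is small.

Finally, a small module has $r_Y=0$. Otherwise it would contain an element $\omega$ with all $Y_1^jY_2^k\omega$ independent over $K$. Additivity completes the proof. ∎

## 3 Reducibility of the general KdV equations in (2 + 1) dimensions

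In the next theorem, an element of $K$ is called a function of $z,t$ if $D_x$ annihilates it, and a function of $t$ if both $D_x$ and $D_z$ do. Such functions may change from one solution to another. The calculations of Section 2.1 for $(u,a)$ remain valid with this meaning.

**Theorem 1.** *For two equations of the form (1), the following are equivalent:*

*(a) they are linked;*

*(b) their spectral equations are equivalent;*

*(c) they are related by a point transformation (8)–(10).*

*Moreover, in every link $(\bar u,\bar a)$ is obtained from $(u,a)$ by finitely many Darboux transformations (14), with $\mu,y\in K$, followed by a transformation (8)–(10).*

*Proof.* Section 2.1 shows that (b) implies (c), and (c) clearly implies (a). Suppose that a link is given.

**Step 1: the independent variables.** Apply Lemma 3 to $M\cap\bar M$ as a submodule of both $M$ and $\bar M$. Then $M_Y$ and $\bar M_Y$ have the same composition factors. By (18), $\bar D_x$ is proportional to $D_x$, and $\bar D_z$ to $D_z$. Hence

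$$
\bar t_x=\bar t_z=\bar z_x=\bar x_z=0.
$$

Put $\kappa=\bar x_x$, so that $X=\kappa\bar D_x$. The symbols transverse to $X$ are related by $\zeta=\bar z_z\bar\zeta$ and $\tau=\bar t_t\bar\tau+\bar z_t\bar\zeta$. The two spectral parameters defined by (17) therefore satisfy

$$
\bar t_t(\bar c+\bar d\bar\lambda)=\bar z_t+(c+d\lambda)\bar z_z .
$$

This is the first equation of (9). It gives $\bar\lambda=\alpha\lambda+\beta$, with $\alpha,\beta\in C$ and $\alpha\neq0$.

The simple modules $M_X$ and $\bar M_X$ are isomorphic. Specializing $\zeta$ to a general complex number gives an invertible $K(\lambda)$-linear map $\Phi$ of $\mathfrak{sl}_2(K(\lambda))$ with

$$
\Phi\nabla=\kappa\bar\nabla\Phi .
$$

**Step 2: expansion at $\lambda=\infty$.** In $K((\lambda^{-1/2}))$, the equation $h_x+h^2=\lambda-u$ has solutions $h_\pm=\pm\lambda^{1/2}+O(\lambda^{-1/2})$, found recursively. The vectors $(1,h_\pm)^T$ diagonalize $X-P$. The corresponding standard basis $e_0,e_\pm$ of $\mathfrak{sl}_2$ satisfies

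$$
\nabla e_0=0,\qquad \nabla e_\pm=\pm\big(2\lambda^{1/2}+O(1)\big)e_\pm .
$$

For $\kappa\bar\nabla$ the multipliers are $0$ and $\pm2\kappa\alpha^{1/2}\lambda^{1/2}+O(1)$.

If $f$ is a nonzero entry of $\Phi$ in these bases, then $f_x/f$ is the difference of the two corresponding multipliers. But $f_x/f=O(1)$ for every nonzero series. Hence $\kappa^2\alpha=1$, and $\Phi$ is diagonal after a possible interchange of $\bar e_\pm$. In particular $\kappa_x=\kappa_z=0$, and the change of variables has the form (8).

Define

$$
\hat u=\kappa^2(\bar u-\beta),\qquad \hat a=(\bar t_t\bar a-\bar x_t)/\kappa,
$$

and mark with hats the operators built from this pair in the unbarred variables. Since $\hat{\mathcal L}=\kappa^3\bar{\mathcal L}$, Lemma 1 holds for $\hat{\mathcal L}$. Conjugation by $\operatorname{diag}(1,\kappa)$ takes $\kappa\bar P$ to $\hat P$, so we may assume $\Phi\nabla=\hat\nabla\Phi$.

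**Step 3: a polynomial gauge transformation.** Define $H$ by

$$
\operatorname{tr}\big(\Phi(F)\Phi(F')\big)=\operatorname{tr}\big(H(F)F'\big).
$$

This map is defined over $K(\lambda)$ and commutes with $\nabla$. By Step 2 it has the same eigenvalue $s$ on $e_+$ and $e_-$. A multiple root of a cubic lies in its coefficient field, so $s\in K(\lambda)$. Lemma 2 then gives $H=s$, and consequently $s_x=0$.

We have $(\det\Phi)^2=s^3$. Hence $(s/\det\Phi)\Phi$ still intertwines $\nabla$ and $\hat\nabla$, preserves the trace form and has determinant one. The special orthogonal group of $\mathfrak{sl}_2$ is $PGL_2$. So this map is conjugation by some $\Gamma\in GL_2(K(\lambda))$, and

$$
\Gamma_x=\hat P\Gamma-\Gamma P+h\Gamma
$$

for a scalar $h$.

Scale $\Gamma$ so that its entries are coprime polynomials and its determinant is monic. Since $h\Gamma$ is polynomial, so is $h$. But $2h=(\det\Gamma)_x/\det\Gamma$ vanishes at infinity. Therefore

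$$
\Gamma_x=\hat P\Gamma-\Gamma P,\qquad \det\Gamma\in C[\lambda]. \tag{20}
$$

**Step 4: the second Lax operator.** By the first equation of (9), the derivation $\bar t_t\bar V+\bar x_t\bar D_x$ of $K(\lambda)$ agrees with $V$ on $K$. It thus equals $V+\rho\,\partial_\lambda$. Applying it to $\bar\lambda$ gives

$$
\alpha\rho=-\bar t_t(2\bar A\bar\lambda+\bar g)-V\bar\lambda\in C[\lambda].
$$

The calculation (11), with $V+\rho\,\partial_\lambda$ in place of $V$, yields

$$
V(\hat u-\lambda)+\tfrac12\hat{\mathcal L}\hat a=\rho .
$$

Write

$$
\Gamma(V-Q)\Gamma^{-1}=V-\hat Q-F-k,
$$

with $F$ traceless and $k$ scalar. By (7) and (20), this operator commutes with $X-\hat P$. The traceless part of the commutator gives $\hat\nabla F=-\rho e$. By (6), $F=\hat Q(b)$ with $\hat{\mathcal L}b=-2\rho$. Lemma 1 forces $b=0$, so $F=0$ and $\rho=0$.

Hence both equations of (9) hold, and $(\hat u,\hat a)$ solves the same equation as $(u,a)$. Moreover,

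$$
V\Gamma=\hat Q\Gamma-\Gamma Q+k\Gamma,\qquad V\det\Gamma=2k\det\Gamma. \tag{21}
$$

Here $k$ is a polynomial, because the entries of $\Gamma$ are coprime.

**Step 5: factorization.** We split off linear factors, as is usual for intertwining operators [22]. The derivation of (21) from (20) used Lemma 1 only for $\hat{\mathcal L}$. We may therefore argue by induction on $n=\deg\det\Gamma$, allowing $(u,a)$ to be any solution of (5) in $K$.

If $(p,q)$ is the first row of $\Gamma$, then (20) shows that the second is $(p_x+(\lambda-u)q,\ p+q_x)$. Hence

$$
\det\Gamma=p^2-(\lambda-u)q^2+pq_x-p_xq,\qquad n=\max(2\deg p,\ 2\deg q+1).
$$

For $n=0$ this gives $\Gamma=\pm1$, and (20), (21) give $(\hat u,\hat a)=(u,a)$.

For $n>0$, let $\mu\in C$ be a root of $\det\Gamma$. By (21), $V(\lambda-\mu)$ vanishes at $\lambda=\mu$. This is the first equation of (12), and it shows that evaluation at $\mu$ takes $V$ to $V_\mu$.

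The matrix $\Gamma(\mu)$ has rank one. By (20) and (21), its kernel is stable under $X-P$ and $V_\mu-Q$, evaluated at $\lambda=\mu$. The line spanned by $(0,1)^T$ is not stable under $X-P$, so the kernel is spanned by some $(1,y)^T$. Its stability is exactly the remaining two equations of (12). The matrix

$$
\Gamma_1=\begin{pmatrix}-y&1\\ \lambda-\mu+y^2&-y\end{pmatrix},\qquad \det\Gamma_1=\mu-\lambda,
$$

satisfies $\Gamma_{1,x}=\tilde P\Gamma_1-\Gamma_1P$ for the Darboux transform (14). It has the same kernel as $\Gamma$ at $\mu$. Thus $\sqrt{-1}\,\Gamma\Gamma_1^{-1}$ has coprime polynomial entries and a monic determinant of degree $n-1$. It satisfies (20) with $\tilde P$ in place of $P$. Induction proves the last assertion of the theorem.

**Step 6: an analytic equivalence.** So far (9) is an identity in $\mathcal O$. Replace each function by the formal Taylor series built from its total derivatives at the base point. This operation respects derivatives and analytic substitution, so it gives formal series (8) satisfying (9). We show that $T$ and $Z$ converge.

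Each equation can be brought to the *normal form* $c=0$, $d=1$ by the analytic transformation with

$$
T=t,\qquad \kappa=1,\qquad Z_z=1/d,\qquad \beta=Z_t+cZ_z. \tag{22}
$$

Between normal forms, the first equation of (9) gives $Z_z=T'\kappa^{-2}$. So $Z=\phi(t)(z-z_0)+\nu(t)$, where $z_0$ is the base value. The second equation becomes

$$
\frac{T''}{T'}=2\frac{\phi'}\phi-2A+2T'\bar A,\qquad
Z_{tt}=\Big(2\frac{\phi'}\phi-2A\Big)Z_t+\phi g-T'^2\bar g .
$$

Restrict these two equations, and the $z$-derivative of the second, to $z=z_0$. They form a regular analytic system solved for $T'',\nu'',\phi''$. Its formal solutions converge by Cauchy's theorem. This proves (b). ∎

We now make the criterion explicit for the canonical form. Put $S=\partial_t+c\partial_z$ and

$$
m=c_z-\frac{Sd}{d},\qquad I=2A-m,\qquad J=d\,g_z-Sm-2Am. \tag{23}
$$

**Corollary 1.** *Equation (1) is linked to the canonical CBS equation if and only if $I_z=J_z=0$.*

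*Proof.* Take $Z$ and $\beta=SZ$ from (22). The relation $[d\partial_z,S]=m\,d\partial_z$ gives $d\beta_z=m$. By (9), the normal form has the spectral equation

$$
\ddot Z+I\dot Z+g_*=0,\qquad g_*=g-S\beta-I\beta. \tag{24}
$$

If $I_z=0$, the same commutator gives $\partial g_*/\partial Z=J$. Thus $I_z=J_z=0$ means that (24) is linear. This is necessary for equivalence to $\ddot z=0$, because equivalences between normal forms are affine in $z$.

Conversely, suppose that (24) is linear, and let $Z_0(t)$ be one solution. Choose $\varphi(t)\neq0$ with $\varphi''+I\varphi'+J\varphi=0$, and put $E=\exp(-\int I\,\mathrm dt)$. The required transformation is

$$
\begin{gathered}
\bar t=\int\frac{E}{\varphi^2}\,\mathrm dt,\qquad \bar z=\frac{Z-Z_0}{\varphi},\qquad \bar x=x\sqrt{\frac E\varphi},\\
\bar u=\frac{\varphi\,(u+SZ-Z_0')-\varphi'(Z-Z_0)}{E}.
\end{gathered} \tag{25}
$$

Indeed, along solutions of (24), $\mathrm d\bar z/\mathrm d\bar t$ is the Wronskian of $\varphi$ and $Z-Z_0$ divided by $E$, which is constant. ∎

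In case (3) we may take $Z=z$, $Z_0=0$, $\varphi=1$ and $E=G$. Then (25) is the transformation of Kobayashi and Toda. By contrast, the equation

$$
u_t+uu_z+\tfrac12u_x\partial_x^{-1}u_z+\tfrac14u_{xxz}=6z^2+t \tag{26}
$$

belongs to their family but has $J=-12z$. It has no link to the CBS equation. Its spectral equation is the first Painlevé equation.

Other standard equations cannot serve as canonical forms either. By Lemma 3 and (18), any scalar equation linked to (1) has $r_Y\ge3$ in some direction. Consider the Kadomtsev–Petviashvili and Boiti–Leon–Manna–Pempinelli equations,

$$
U_{xt}+U_{xxxx}+6U_xU_{xx}+3U_{zz}=0,\qquad U_{zt}+U_{xxxz}+3(U_xU_z)_x=0.
$$

Their symbols in the direction $D_x$ are $3\zeta^2$ and $\zeta\tau$, which give $r_Y=0$. In all other directions $r_Y\le1$. So neither is linked to any equation (1).

## 4 Reducibility of the modified general KdV equations in (2 + 1) dimensions

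When $g=0$ we may take $\mu=0$ in (12). The substitution

$$
y=\frac v2,\qquad U=-\frac v2-\frac W4 \tag{27}
$$

turns the second equation of (12) into $W_x=v^2$, and the third into (2). By (13), $U$ then solves (1). Thus (27) is a Miura map, and it identifies equation (2) with the compatible system (1), (12) for $(U,y)$.

The parametric derivatives of this system are those of $U$, together with $y,y_z,y_{zz},\dots$. So a generic $W$ gives a generic $U$. Conversely, adjoining these variables to a generic $U$ gives a generic $W=-4(U+y)$.

**Theorem 2.** *Two equations, each of the form (1) or (2), are linked if and only if their spectral equations are equivalent. After (27) is applied to the modified equations, every link has the form described in Theorem 1.*

*Proof.* Let $W$ be generic, and put $M'=\mathcal D\,\delta W\supset M=\mathcal D\,\delta U$. The quotient $M'/M$ is generated by $\delta y$. By (12), the derivatives of $\delta y$ of order at most $n$ are spanned modulo $M$ by $D_z^j\delta y$ with $j\le n$. Hence $M'/M$ is small.

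For the usual order filtration, $\operatorname{gr}M'=K[\xi,\zeta,\tau]/(\xi^3\zeta)$. Every nonzero ideal of this ring has quadratic growth. So no nonzero submodule of $M'$ is small, and each one meets $M$ nontrivially. A link involving $W$ is therefore a link involving $U$. We do the same on the barred side if necessary, and apply Theorem 1.

Conversely, equivalent spectral equations give a point transformation between the corresponding equations (1). Adjoining $y$, $\bar y$ or both gives the required link. ∎

For the modified family, Bäcklund transformations achieve strictly more than point transformations.

**Theorem 3.** *Let $m,I,J$ be given by (23) with $g=0$.*

*(a) Equation (2) is linked to the canonical modified CBS equation if and only if $I_z=J_z=0$.*

*(b) It is reducible to that equation by a point or contact transformation of $(x,z,t,W)$ if and only if $A_z=m_z=0$.*

*Proof.* Part (a) follows from Theorem 2 and Corollary 1.

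For (b), a contact transformation is a link with $\bar\delta\bar W=f\,\delta W$ for some $f\neq0$. By Theorem 2, (8) and (9) hold. We show that $\beta=0$.

Since $\delta v=(2v)^{-1}X\delta W$, the linearization of (2) has, in the direction $X$, the symbol

$$
\tfrac d8\,\zeta\big((X^2-v^2-4\lambda)\,v^{-1}X-v_x\big).
$$

Its monic form is

$$
\mathcal M[v,\lambda]=X^3-2\frac{v_x}vX^2+\big(v(v^{-1})_{xx}-v^2-4\lambda\big)X-vv_x .
$$

Comparing the annihilators of $\delta W$ and $\bar\delta\bar W$ gives

$$
\mathcal M[v,\lambda]=f^{-1}\mathcal M[\hat v,\lambda+\kappa^2\beta]\,f,\qquad \hat v=\kappa\bar v.
$$

The coefficient of $\lambda$ shows that $f_x=0$. The coefficients of $X^2$ and $X^0$ give $\hat v_x/\hat v=v_x/v$ and $\hat v\hat v_x=vv_x$. Since $v_x\ne0$, we get $\hat v=\pm v$. The coefficient of $X$ now gives $\beta=0$. The passage to Taylor series in Step 6 preserves this identity.

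Conversely, if (9) holds with $\beta=0$, the chain rule shows that $\bar y=y/\kappa$ satisfies the barred system (12) with $\bar\mu=0$. Hence $\bar v=v/\kappa$, $\bar W=W/\kappa-4\gamma$ is a point transformation.

It remains to solve (9) with $\beta=0$ and the canonical target. These equations are

$$
SZ=0,\qquad d\,Z_z=T'\kappa^{-2},\qquad \kappa'=-A\kappa .
$$

The first two are compatible exactly when $m=-(\log(T'\kappa^{-2}))'$. Functions $\kappa(t)$ and $T(t)$ with these properties exist exactly when $A_z=m_z=0$. ∎

In case (3) this gives $\bar v=v/\sqrt G$, as in [7]. For a different example, let $c=\sqrt{t^2+2z}-t$, which satisfies $c_t+cc_z=0$. Consider

$$
v_t+cv_z+\tfrac12c_z(xv)_x+\tfrac14v_{xxz}-\tfrac14v^2v_z-\tfrac18v_x\partial_x^{-1}(v^2)_z=0. \tag{28}
$$

Here $m=2A=c_z$, so $I=0$ and $J=-(c_t+cc_z)_z=0$, while $A_z\ne0$. Equation (28) is joined to the canonical modified CBS equation by two Miura maps and the transformation (25). No point or contact transformation of the potential equations does this.

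## 5 Conclusions

We have classified equations (1) and (2) up to arbitrary links between generic solutions. The equivalence class of the spectral equation (4) is a complete invariant, and all links are built from point, Darboux and Miura transformations. In particular, this describes all Bäcklund self-transformations of the canonical CBS equation in the sense of Section 2.2.

Reducibility to the canonical forms is decided by the conditions $I_z=J_z=0$. When they hold, (25) transfers the line-soliton solutions of the CBS equation to equation (1). Equation (26) shows that the family selected by the Painlevé test in [7] contains equations that no link reduces to the canonical form. Equation (28) shows that, in the modified case, a nonlocal reduction can exist where point and contact reductions do not.

Our results do not concern transformations valid only on special families of solutions. Nor do they cover the nonlinear Schrödinger equation and the two-dimensional reductions proposed at the end of [7], whose linearizations require a separate analysis.
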